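\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\grad}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantitative spectral gaps for hypoelliptic diffusions in the small noise limit by comparison with unit noise}
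\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bedrossian and Liss proved that hypoelliptic stochastic differential equations with an energy-conserving nonlinearity, and with damping and noise variance of size $\eps$, converge to equilibrium at the optimal rate $\approx\eps$. We give a short proof of this theorem. One energy estimate compares the equation with its counterpart at unit noise, where classical hypoelliptic smoothing applies. A second energy estimate shows that small powers of positive solutions are nearly constant in a weak sense. Together they give the overlap condition in Harris' theorem. The proof needs no Moser or De Giorgi iteration, no Poincar\'e inequality, and no estimate on the stationary density, whose positivity is no longer assumed. The uniform upper and lower bounds on that density are recovered afterwards.
\end{abstract}

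\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

This paper concerns the rate of convergence to equilibrium of the diffusion on $\R^d$
\begin{equation}\label{eq:SDE}
dx_t=-b_\eps(x_t)\,dt+\sqrt{2\eps}\sum_{j=1}^r Z_j\,dW^{(j)}_t,
\qquad b_\eps(x)=N(x)+\eps Ax+\eps^\alpha Bx,
\end{equation}
where $\eps\in(0,1]$ and $\alpha\ge0$. The $Z_j$ are constant vectors that need not span $\R^d$, and the $W^{(j)}$ are independent Brownian motions. The matrix $A$ provides damping, while $N$ and $B$ conserve both volume and the energy $|x|^2$. Treating vector fields as first-order operators, we write the generator as
\[
L_\eps=\eps\sum_{j=1}^r Z_j^2-b_\eps\cdot\grad,
\]
and we denote the Markov semigroup by $\Pt^\eps_t$. The noise reaches the unforced directions through Lie brackets.

\begin{definition}[Uniform parabolic H\"ormander condition]\label{def:hor}
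Given smooth vector fields $X_0,\dots,X_r$, set $\cV_0=\{X_1,\dots,X_r\}$ and $\cV_n=\cV_{n-1}\cup\{[X_j,X]:0\le j\le r,\ X\in\cV_{n-1}\}$. The condition holds on a set $\Omega$ with constants $(M,C_0)$ if at each point of $\Omega$ some $d$ elements of $\cV_M$ have determinant at least $1/C_0$ in absolute value.
\end{definition}

For a fixed $\eps$, and under the assumptions below, the theory of \eqref{eq:SDE} is classical (see e.g.\ \cite{H67,EM}). There is a unique stationary measure $\mu_\eps$, it has a smooth density $f_\eps$, and it attracts exponentially fast. The usual proof waits for the noise to stay small while the damping carries the solution to the origin, and it gives a very poor rate as $\eps\to0$. Since the mean energy changes at speed $O(\eps)$, the best possible rate is of order $\eps$. The main theorem of Bedrossian and Liss \cite{BL} says that this rate is attained. Our purpose is to give a simpler proof of it.

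\subsection{Main results and discussion}

We write $B_R=\{|x|<R\}$ and $\mu(f)=\int f\,d\mu$. Constants may depend on $d$, $A$, $B$, $N$, the $Z_j$, and any parameters fixed in the statement at hand. They never depend on $\eps$.

\subsubsection{Assumptions}

The hypotheses are those of \cite{BL}. The first two are in force throughout.

\begin{assumption}\label{a:structure}
There is $a>0$ with $Ax\cdot x\ge a|x|^2$, the matrix $B$ is skew-symmetric, and $N$ is a homogeneous polynomial vector field of degree at least two with $\dv N=0$ and $N(x)\cdot x=0$.
\end{assumption}

\begin{assumption}\label{a:span}
On each ball $B_R$, the fields $N+\eps_1Ax+\eps_2Bx,\ Z_1,\dots,Z_r$ satisfy Definition~\ref{def:hor} with constants independent of $(\eps_1,\eps_2)\in[0,1]^2$.
\end{assumption}

\begin{assumption}\label{a:pos}
For each $\eps\in(0,1]$ we have $f_\eps>0$ everywhere.
\end{assumption}

We use Assumption~\ref{a:pos} only for the last sentence of Theorem~\ref{thm:stat}.

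\subsubsection{Estimates that are uniform in $\eps$}

The following result is \cite[Theorem 1.2]{BL}. There it is a step towards the spectral gap. Here it is a by-product, and the proof of the spectral gap does not use it.

\begin{theorem}[Bounds on the stationary density]\label{thm:stat}
There are $C,\lambda>0$ such that $f_\eps(x)\le Ce^{-\lambda|x|^2}$ for all $\eps\in(0,1]$ and $x\in\R^d$. For each $R\ge1$ there are $c_R,\eps_0>0$ such that $f_\eps\ge c_R$ on $B_R$ whenever $\eps\le\eps_0$. Under Assumption~\ref{a:pos} one may take $\eps_0=1$.
\end{theorem}

Our central estimate is a Harnack inequality with a power, of the kind introduced by Wang \cite{Wang}, in which we allow a small additive error.

\begin{lemma}[Harnack inequality]\label{lem:harnack}
For every $R\ge1$ and $\delta>0$ there are $\theta,\eps_0\in(0,1/2]$ such that
\begin{equation}\label{eq:harnack}
\Pt^\eps_{4/\eps}\phi(x')\le\big(\Pt^\eps_{4/\eps}\phi(x)\big)^\theta+\delta
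\end{equation}
for all $\eps\le\eps_0$, all $x,x'\in B_R$ and all measurable $\phi:\R^d\to[0,1]$.
\end{lemma}

\subsubsection{Geometric ergodicity at the optimal rate}

\begin{definition}\label{def:lyap}
A \emph{uniform Lyapunov function} is a nonnegative $V\in C^2(\R^d)$, tending to infinity as $|x|\to\infty$, for which there are $\kappa,\Lambda>0$ with $L_\eps V\le\eps\kappa(\Lambda-V)$ for all $\eps\in(0,1]$. The associated norm is $\|f\|_V=\sup_x|f(x)|/(1+V(x))$.
\end{definition}

Examples are $|x|^2$ and $e^{c|x|^2}$ with $c>0$ small. We can now state the main theorem, which is \cite[Theorem 1.5]{BL} with Assumption~\ref{a:pos} removed.

\begin{theorem}[Spectral gap of order $\eps$]\label{thm:main}
Suppose that Assumptions~\ref{a:structure} and~\ref{a:span} hold, and let $V$ be a uniform Lyapunov function. There are $K,\gamma>0$ such that
\begin{equation}\label{eq:main}
\|\Pt^\eps_tf-\mu_\eps(f)\|_V\le Ke^{-\gamma\eps t}\|f-\mu_\eps(f)\|_V
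\end{equation}
for all $\eps\in(0,1]$, all $t\ge0$ and all measurable $f$ with $\|f\|_V<\infty$.
\end{theorem}

\begin{remark}
The definition in \cite{BL} imposes the drift inequality also on elliptic regularizations of $L_\eps$, which we do not need. It leaves the condition $V\to\infty$ implicit, but that condition is necessary for \eqref{eq:main}. Indeed, $f=(1+|x|^2)^{-1}$ satisfies $L_\eps f\le Cf$, so $\Pt^\eps_tf\le e^{Ct}f$ vanishes at infinity. If $V\le M$ along an unbounded sequence, then $\|\Pt^\eps_tf-\mu_\eps(f)\|_V\ge\mu_\eps(f)/(1+M)$ for every $t$.
\end{remark}

We know of two earlier routes to Theorem~\ref{thm:main}. The proof in \cite{BL} first reworks H\"ormander's argument \cite{H67} to obtain stationary and parabolic inequalities that are uniform in $\eps$. Following ideas of \cite{GIMV}, it then proves Theorem~\ref{thm:stat} by a Moser iteration and a De Giorgi argument. A weak Poincar\'e inequality and a second Moser iteration finally verify the hypothesis of Harris' theorem. Elesaely, Herzog and Liss \cite{EHL} treat a wider class of systems and avoid the stationary measure by bounding the transition density from below pointwise, starting from its averages on the time scale $1/\eps$. They also use parameter-dependent H\"ormander inequalities and the Moser and De Giorgi iterations, together with a quantitative small set construction.

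The main simplification here is Lemma~\ref{lem:compare}. It says that the solution with noise $\eps$ stays close to the solution with noise $1$ over any short time interval on which it dissipates little energy. As a result, hypoelliptic estimates are needed only when the noise is of order one, where the classical subelliptic estimate (Theorem~\ref{thm:kohn}) can be quoted as it stands. That estimate and standard qualitative facts about diffusions are the only outside results we use.

Several of the ideas have earlier sources. Comparing two equations that differ in the strength of their damping is a device from stabilization theory, due to Haraux \cite{Haraux}; rate comparisons for degenerately dissipative systems are also the subject of \cite{Toolbox}. Borrowing regularity from a well-understood hypoelliptic operator is familiar for equations with rough coefficients \cite{PP,DH}. The passage from $L^1$ to $L^2$ in Lemma~\ref{lem:nash} is a discrete form of Nash's argument \cite{Nash}. The use of logarithms and small powers of solutions goes back to Nash and Moser \cite{Nash,Moser}; see \cite{GI} for the kinetic case. From \cite{BL} we take the use of radial cutoffs and the plan of applying Harris' theorem at a time of order $1/\eps$. Lemma~\ref{lem:flat} plays the role of the rigidity lemma of that paper.

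\subsection{Examples}

With suitable forcing, Assumptions~\ref{a:structure} and~\ref{a:span} cover Galerkin truncations of the two-dimensional Navier--Stokes equations, the Lorenz-96 model and the SABRA shell model; see \cite[Section 1.2]{BL}. Theorem~\ref{thm:main} applies to them without the control theory used there to check Assumption~\ref{a:pos}.

\section{Outline}\label{sec:outline}

In this section we reduce Theorem~\ref{thm:main} to Lemmas~\ref{lem:transl} and~\ref{lem:flat}, which are proved in Sections~\ref{sec:compare} and~\ref{sec:powers}, and to a classical lemma for $\eps$ bounded away from zero. From now on we write
\[
T=1/\eps,\qquad \Pt_t=\Pt_t^\eps .
\]
We freely use the qualitative consequences of H\"ormander's theorem \cite{H67} at fixed $\eps$. For $t>0$ there is a smooth transition density $p_t(x,\cdot)$, and for bounded measurable $\phi$ the function $\Pt_t\phi$ is a smooth solution of $\partial_t\Pt_t\phi=L_\eps\Pt_t\phi$.

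The conservation laws enter through the identities
\begin{equation}\label{eq:radial}
b_\eps\cdot\grad\chi=\eps Ax\cdot\grad\chi,\qquad \dv(\chi b_\eps)=\eps\dv(\chi Ax)\qquad\text{for radial }\chi .
\end{equation}
The first shows that $e^{-C\eps t}(1+|x_t|^2)$ is a supermartingale. Hence solutions are global, and for all $R\ge1$ and $\delta>0$ there is $\rho=\rho(R,\delta)>R$ such that
\begin{equation}\label{eq:exit}
\mathbf P_x\big(x_t\text{ leaves }B_\rho\text{ by time }4T\big)\le\delta\qquad\text{for }|x|\le R,\ \eps\in(0,1].
\end{equation}

\subsection{The Harnack inequality}\label{sec:outharnack}

The first ingredient says that, on average in time, transition densities change little under small translations in space and time.

\begin{lemma}[Continuity under translations]\label{lem:transl}
For every $R\ge1$ and $\delta>0$ there is $\ell\in(0,1/2)$ such that
\[
\eps\int_{2T}^{3T}\|p_{t+s}(x,\cdot+y)-p_t(x,\cdot)\|_{L^1(\R^d)}\,dt\le\delta
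\]
for all $\eps\in(0,1]$, $x\in B_R$, $s\in[0,\ell]$ and $|y|\le\ell$.
\end{lemma}

We may therefore mollify any bounded function that is integrated against $p_t$. The second ingredient says that a small power of a solution is almost constant once it has been mollified.

\begin{lemma}[Small powers are almost constant]\label{lem:flat}
Fix $\rho\ge1$ and $\varphi\in C_0^\infty((0,1/2)\times B_{1/2})$. Let $h:(0,4T)\times\R^d\to(0,1]$ be a smooth solution of $(\partial_t+L_\eps)h=0$, let $\theta\in(0,1/2]$, and set
\[
g=h^\theta,\qquad \bar g(t,z)=\iint\varphi(s,y)\,g(t+s,z+y)\,ds\,dy .
\]
Then, with $C=C(\rho,\varphi)$,
\begin{equation}\label{eq:flat}
\eps\int_{2T}^{3T}\osc_{B_\rho}\bar g(t,\cdot)\,dt\le C\big(\sqrt\theta+\eps\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
It is enough to obtain \eqref{eq:harnack} with $5\delta$ in place of $\delta$. Take $\rho$ from \eqref{eq:exit}, $\ell$ from Lemma~\ref{lem:transl}, and a probability density $\varphi\in C_0^\infty((0,\ell)\times B_\ell)$. Then choose $\theta$ and $\eps_0$ so that the right side of \eqref{eq:flat} is at most $\delta$ for $\eps\le\eps_0$.

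By approximation we may assume $\inf\phi>0$. Let $h(t,\cdot)=\Pt_{4T-t}\phi$, and define $g$ and $\bar g$ as in Lemma~\ref{lem:flat}. The semigroup property gives $\int p_t(x,z)h(t,z)\,dz=h(0,x)$. By $h\le g$ and Jensen's inequality,
\begin{equation}\label{eq:jensen}
h(0,x)\le\int p_t(x,z)g(t,z)\,dz\le h(0,x)^\theta,\qquad 0<t<4T.
\end{equation}
For $x\in B_R$ put
\[
I(x)=\eps\int_{2T}^{3T}\!\!\int p_t(x,z)\,\bar g(t,z)\,dz\,dt .
\]
Insert the definition of $\bar g$ and replace $p_t(x,z)$ by $p_{t+s}(x,z+y)$. By Lemma~\ref{lem:transl} this changes $I(x)$ by at most $\delta$, and \eqref{eq:jensen} at time $t+s$ then gives
\[
h(0,x)-\delta\le I(x)\le h(0,x)^\theta+\delta .
\]
On the other hand, $0\le\bar g\le1$, and each of $p_t(x,\cdot)$ and $p_t(x',\cdot)$ has mass at most $\delta$ outside $B_\rho$. So \eqref{eq:flat} gives $|I(x')-I(x)|\le3\delta$. Therefore $h(0,x')\le h(0,x)^\theta+5\delta$.
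\end{proof}

\subsection{Geometric ergodicity}\label{sec:outgap}

When $\eps$ is bounded below, the usual argument is already uniform. We recall it in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:large}
For every $R\ge1$ and $\eps_0\in(0,1)$ there are $t_1,\eta_1>0$ such that $\osc_{B_R}\Pt_{t_1}\phi\le1-\eta_1$ for all $\eps\in[\eps_0,1]$ and all measurable $\phi:\R^d\to[0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: drift and overlap.} It\^o's formula gives $\Pt_tV\le e^{-\kappa\eps t}V+\Lambda$. Hence $\mu_\eps(V\wedge n)\le\mu_\eps((e^{-\kappa\eps t}V+\Lambda)\wedge n)$, and letting $t\to\infty$ and then $n\to\infty$ shows that $\mu_\eps(V)\le\Lambda$.

Fix $R\ge1$ with $\{V\le8\Lambda\}\subset B_R$, and take $\theta,\eps_0$ from Lemma~\ref{lem:harnack} with $\delta=1/2$. Let $0\le\phi\le1$ and $\eps\le\eps_0$. Either $\Pt_{4T}\phi\ge4^{-1/\theta}$ on all of $B_R$, or \eqref{eq:harnack} gives $\Pt_{4T}\phi\le3/4$ on all of $B_R$. In both cases $\osc_{B_R}\Pt_{4T}\phi\le1-4^{-1/\theta}$. Lemma~\ref{lem:large} covers $\eps\ge\eps_0$. These bounds persist at later times, because $\Pt_s\phi$ again takes values in $[0,1]$. So there are $C_*$ and $\eta\in(0,1)$ such that, for every $\eps\in(0,1]$, the operator $\Pt=\Pt_{C_*T}$ satisfies
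\[
\Pt V\le\tfrac12V+\Lambda,\qquad \osc_{B_R}\Pt\phi\le1-\eta\quad\text{for }0\le\phi\le1 .
\]

\textbf{Step 2: Harris' theorem.} We repeat the argument of Hairer and Mattingly \cite{HM} in order to track the constants. Let $\beta=\eta/(2\Lambda)$ and
\[
[f]=\sup_{x,x'}\frac{|f(x)-f(x')|}{2+\beta v},\qquad v=V(x)+V(x').
\]
Since $\mu_\eps(V)\le\Lambda$, the seminorms $[f]$ and $\|f-\mu_\eps(f)\|_V$ are equivalent uniformly in $\eps$. Suppose that $[f]\le1$. After subtracting the constant $\sup(f-1-\beta V)$ we have $|f|\le1+\beta V$, so $f=f_1+f_2$ with $|f_1|\le1$ and $|f_2|\le\beta V$. By Step 1,
\[
|\Pt f(x)-\Pt f(x')|\le2-2\eta\mathbf 1_{\{v\le8\Lambda\}}+\tfrac12\beta v+\eta\le(1-\eta/6)(2+\beta v).
\]
For $v>8\Lambda$ the last inequality uses $\beta v>4\eta$. Thus $[\Pt f]\le(1-\eta/6)[f]$. The same splitting gives $[\Pt_sf]\le2[f]$ for all $s\ge0$. Hence $[\Pt_tf]\le2(1-\eta/6)^{\lfloor\eps t/C_*\rfloor}[f]$, which implies \eqref{eq:main}.
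\end{proof}

\section{Comparison with unit noise}\label{sec:compare}

In this section we prove Lemma~\ref{lem:transl}.

\subsection{Reduction to a torus}\label{sec:torus}

By \eqref{eq:exit} we may alter the equation outside a large ball $B_\rho$, and we use this freedom to make the state space compact. Constants in this section depend on $\rho$. Let $\T$ be the torus with fundamental domain $[-3\rho,3\rho)^d$. Choose a radial $\chi\in C_0^\infty(B_{2\rho})$ with $0\le\chi\le1$ and $\{\chi=1\}=\overline{B_\rho}$. For a noise level $\nu\in(0,1]$, define on $\T$
\[
Du=\big(Z_1u,\dots,Z_ru,(1-\chi)\grad u\big),\qquad \cL_\nu=-\nu D^*D-\chi b_\eps\cdot\grad ,
\]
with adjoints taken in $L^2(\T)$. The diffusion generated by $\cL_\eps$ agrees with \eqref{eq:SDE} until it leaves $B_\rho$.

Each $\cL_\nu$ satisfies the parabolic H\"ormander condition. Indeed, it is elliptic off $\overline{B_\rho}$, while on $\overline{B_\rho}$ the function $1-\chi$ vanishes to infinite order and Assumption~\ref{a:span} applies. We write $\tilde p_t(x,\cdot)$ for the smooth transition density of $\cL_\eps$. For noise of order one we have the following standard bound, which is derived from the subelliptic estimate in Appendix~\ref{sec:app}.

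\begin{lemma}[Classical smoothing]\label{lem:smooth}
For each $\nu_0\in(0,1]$ there are $C$ and an integer $k\ge1$ with the following property. If $\nu\in[\nu_0,1]$, $\eps\in(0,1]$, and $v$ is a smooth solution on $(0,3)\times\T$ of $\partial_tv=\cL_\nu v$ or of $\partial_tv=\cL_\nu^*v$, then
\[
\|v(t)\|_{L^\infty}+\|\grad_{t,x}v(t)\|_{L^\infty}\le Ct^{-k}\sup_{0<s<3}\|v(s)\|_{L^1},\qquad0<t\le2 .
\]
\end{lemma}

\subsection{The comparison estimate}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(\T)$. Set $c_0=\|\dv(\chi Ax)\|_{L^\infty}$ and $Gu=\dv(\chi b_\eps u)-c_0\eps u$. By \eqref{eq:radial},
\[
\langle Gu,u\rangle=\eps\int\big(\tfrac12\dv(\chi Ax)-c_0\big)u^2\le0 .
\]
We compare two forward semigroups with the same drift, one with noise $\eps$ and one with noise $1$:
\[
S_t=e^{t(G-\eps D^*D)}=e^{-c_0\eps t}e^{t\cL_\eps^*},\qquad Q_t=e^{t(G-D^*D)}=e^{-c_0\eps t}e^{t\cL_1^*}.
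\]
Both preserve $C^\infty(\T)$ and are contractions on $L^1(\T)$. Lemma~\ref{lem:smooth} with $\nu_0=1$ gives
\begin{equation}\label{eq:Q}
\|Q_tf\|_{L^\infty}+\|\grad_{t,x}Q_tf\|_{L^\infty}\le Ct^{-k}\|f\|_{L^1},\qquad0<t\le2 .
\end{equation}

\begin{lemma}[Comparison]\label{lem:compare}
For $f\in C^\infty(\T)$ and $t\ge0$,
\[
4\eps\|S_tf-Q_tf\|^2\le\|f\|^2-\|S_tf\|^2 .
\]
\end{lemma}

\begin{proof}
Let $u=S_tf$ and $w=S_tf-Q_tf$. Then $w(0)=0$ and $\partial_tw=Gw-D^*Dw+(1-\eps)D^*Du$. Hence
\[
\frac{d}{dt}\|w\|^2\le-2\|Dw\|^2+2\|Du\|\|Dw\|\le\frac12\|Du\|^2,
\qquad
\frac{d}{dt}\|u\|^2\le-2\eps\|Du\|^2 .
\]
So $4\eps\|w\|^2+\|u\|^2$ is nonincreasing.
\end{proof}

\subsection{Regularity of the transition density}

Fix $x\in\T$ and, for $t>0$, put
\[
u(t)=e^{-c_0\eps t}\tilde p_t(x,\cdot),\qquad E(t)=\|u(t)\|^2 .
\]
Then $u(t+\tau)=S_\tau u(t)$ and $\|u(t)\|_{L^1}\le1$, and $E$ is finite and nonincreasing.

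\begin{lemma}[Uniform $L^2$ bound]\label{lem:nash}
We have $E(T)\le C$ for all $x\in\T$ and $\eps\in(0,1]$.
\end{lemma}

\begin{proof}
Write $u(t+\tau)=Q_\tau u(t)+(S_\tau-Q_\tau)u(t)$. For $\tau\le1$, \eqref{eq:Q} and Lemma~\ref{lem:compare} give
\[
E(t+\tau)\le C_1\tau^{-2k}+\frac{E(t)-E(t+\tau)}{2\eps}.
\]
Take $\tau=2^{-n}$ and set $E_n=2C_14^{kn}$. If $E(t+\tau)\ge E_n$, then the first term on the right is at most half of the left side. Therefore
\[
E(t+2^{-n})\le\max\Big\{E_n,\ \frac{E(t)}{1+\eps}\Big\}.
\]
Since $(1+\eps)^T\ge2$, it takes at most $\lceil2kT\rceil\le3kT$ steps of length $2^{-n}$ for $E$ to fall from $E_{n+1}$ to $E_n$. So $E$ falls from any finite value to $E_m$ within time $\sum_{n\ge m}3kT2^{-n}=6kT2^{-m}$. Choose $m$ with $2^m\ge12k$ and start at time $T/2$. This gives $E(T)\le E_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transl}]
It is enough to obtain the bound $5\delta$. Build the torus with $\rho=\rho(R,\delta)$ from \eqref{eq:exit}. Let $\ell\le\tau\le1$, $s\in[0,\ell]$, $|y|\le\ell$ and $t\in[2T,3T]$. By Lemma~\ref{lem:compare} with $f=u(t-\tau)$, both $\|u(t)-Q_\tau f\|$ and $\|u(t+s)-Q_{\tau+s}f\|$ are at most
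\[
e(t):=\Big(\frac{E(t-\tau)-E(t+\tau)}{4\eps}\Big)^{1/2}.
\]
Together with \eqref{eq:Q}, this gives
\[
\|u(t+s,\cdot+y)-u(t)\|\le2e(t)+C\ell\tau^{-k}.
\]
The integral of $e^2$ telescopes. Since $2T-\tau\ge T$, Lemma~\ref{lem:nash} yields
\[
\eps\int_{2T}^{3T}e(t)^2\,dt\le\frac14\int_{2T-\tau}^{2T+\tau}E(t)\,dt\le C\tau .
\]
The factor $e^{c_0\eps t}$ is bounded and Lipschitz on $[0,4T]$, uniformly in $\eps$. So by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:torustransl}
\eps\int_{2T}^{3T}\|\tilde p_{t+s}(x,\cdot+y)-\tilde p_t(x,\cdot)\|_{L^1(\T)}\,dt\le C\big(\sqrt\tau+\ell\tau^{-k}\big).
\end{equation}
Choose first $\tau$ and then $\ell<1/2$ so that the right side is at most $\delta$.

For $x\in B_R$ and $t\le4T$, both $p_t(x,\cdot)$ and $\tilde p_t(x,\cdot)$ dominate the density of the process killed on leaving $B_\rho$. By \eqref{eq:exit} this density has mass at least $1-\delta$, so it is within $\delta$ of each of them in $L^1$. Its translate by $y$ is still supported in the fundamental domain. Hence replacing $\tilde p$ by $p$, and $\T$ by $\R^d$, increases the left side of \eqref{eq:torustransl} by at most $4\delta$.
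\end{proof}

\section{Small powers of solutions}\label{sec:powers}

In this section we return to $\R^d$ and prove the second ingredient of the Harnack inequality.

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Write $Y=\partial_t-b_\eps\cdot\grad$, $|Zg|^2=\sum_j|Z_jg|^2$ and $J=[2T,3T+1/2]$.

\textbf{Step 1: energy estimate.} By the chain rule,
\begin{equation}\label{eq:g}
Yg+\eps\sum_jZ_j^2g=-\eps F,\qquad F=\frac{1-\theta}{\theta}\,\frac{|Zg|^2}{g}\ge\frac{|Zg|^2}{2\theta}.
\end{equation}
Multiply by a radial $\psi\in C_0^\infty(\R^d)$ with $\psi\ge\mathbf 1_{B_{\rho+1}}$ and integrate by parts. By \eqref{eq:radial},
\[
\eps\int_J\!\int\psi F=-\Big[\int\psi g\Big]_{t=2T}^{t=3T+1/2}-\eps\int_J\!\int g\Big(\dv(\psi Ax)+\sum_jZ_j^2\psi\Big)\le C,
\]
because $0\le g\le1$ and $\eps|J|\le2$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:gsmall}
\eps\int_J\!\int_{B_{\rho+1}}\big(|Zg|+\eps F\big)\le C\big(\sqrt\theta+\eps\big).
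\end{equation}

\textbf{Step 2: brackets.} Let $\cV_M$ be the family of brackets of $b_\eps,Z_1,\dots,Z_r$ that Assumption~\ref{a:span} provides on $B_{\rho+1}$. On that ball the matrix $\Gamma=\sum_{X\in\cV_M}XX^\top$ has determinant at least $C_0^{-2}$, and
\[
\grad g=\sum_{X\in\cV_M}(\Gamma^{-1}X)\,(X\cdot\grad g).
\]
For a time-independent field $X$ we have $[b_\eps,X]=-[Y,X]$. So each $X\in\cV_M$ is, up to sign, an iterated commutator of $Y,Z_1,\dots,Z_r$. Expand the commutators and group the products by their rightmost factor. We obtain
\[
\grad=\cD_0Y+\sum_j\cD_jZ_j,
\]
where $\cD_0,\dots,\cD_r$ are vector-valued differential operators in space and time of order at most $M$. Their coefficients do not depend on $t$, and each derivative of these coefficients is bounded on $B_{\rho+1}$ uniformly in $\eps$. By \eqref{eq:g},
\[
\grad g=\sum_j(\cD_j-\eps\cD_0Z_j)(Z_jg)-\cD_0(\eps F).
\]
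Insert this into $\grad\bar g(t,z)=\iint\varphi(s,y)\grad g(t+s,z+y)\,ds\,dy$, and integrate by parts until no derivative falls on $Z_jg$ or $F$. The result is
\[
\sup_{B_\rho}|\grad\bar g(t,\cdot)|\le C\int_t^{t+1/2}\!\!\int_{B_{\rho+1}}\big(|Zg|+\eps F\big).
\]
Integrating over $t\in[2T,3T]$ and applying \eqref{eq:gsmall} proves \eqref{eq:flat}.
\end{proof}

Together with the two classical lemmas proved in Appendix~\ref{sec:app}, this completes the proof of Theorem~\ref{thm:main}.

\section{Bounds on the stationary density}\label{sec:stat}

In this section we deduce Theorem~\ref{thm:stat}. Let $\hat\Pt_t$ be the semigroup of \eqref{eq:SDE} with $b_\eps$ replaced by $-b_\eps$. Its generator is $L_\eps^*-\eps\Tr A$. The proofs of \eqref{eq:exit} and of Lemmas~\ref{lem:harnack} and~\ref{lem:nash} used only \eqref{eq:radial} and Assumption~\ref{a:span}, and never the sign of $A$. They therefore apply to $\hat\Pt_t$ as well.

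\begin{proof}[Proof of Theorem~\ref{thm:stat}]
\textbf{Step 1: a Gaussian barrier.} Let $\Phi=e^{-\lambda|x|^2}$. By \eqref{eq:radial},
\begin{align*}
L_\eps^*\Phi&=\eps\Big(4\lambda^2\sum_j(Z_j\cdot x)^2-2\lambda\sum_j|Z_j|^2-2\lambda Ax\cdot x+\Tr A\Big)\Phi,\\
L_\eps|x|^2&=2\eps\Big(\sum_j|Z_j|^2-Ax\cdot x\Big).
\end{align*}
Fix $\lambda$ small and then $R_0\ge1$ large, so that both are negative for $|x|\ge R_0$. Let $m=\max_{|x|\le R_0}f_\eps/\Phi$ and $w=(f_\eps-m\Phi)_+$. Then $w=0$ on $\overline{B_{R_0}}$. Approximating the positive part by smooth convex functions gives, in the sense of distributions,
\[
L_\eps^*w\ge-m\mathbf 1_{\{w>0\}}L_\eps^*\Phi\ge0 .
\]
Test this against $|x|^2\psi(x/n)$, where $\psi\ge0$ is a radial cutoff equal to $1$ near the origin. By \eqref{eq:radial}, $|L_\eps(|x|^2\psi(x/n))|\le C(1+|x|^2)$ for all $n\ge1$. Moreover $w\le f_\eps$ has a finite second moment, since $|x|^2$ is a uniform Lyapunov function. Letting $n\to\infty$ gives $\int wL_\eps|x|^2\ge0$, which forces $w=0$. Thus $f_\eps\le m\Phi$ on $\R^d$.

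\textbf{Step 2: upper bound.} Since $f_\eps$ is bounded and $L_\eps^*f_\eps=0$, It\^o's formula gives
\begin{equation}\label{eq:reverse}
f_\eps=e^{\eps t\Tr A}\,\hat\Pt_tf_\eps .
\end{equation}
Let $|x|\le R_0$, and split the expectation $\hat\Pt_Tf_\eps(x)$ according to whether the path leaves $B_{\rho(R_0,\delta)}$. By \eqref{eq:exit} and Lemma~\ref{lem:nash},
\[
\hat\Pt_Tf_\eps(x)\le\delta m+C_\delta\|f_\eps\|_{L^2}\le\delta m+C_\delta\sqrt m .
\]
Hence $m\le e^{\lambda R_0^2+\Tr A}(\delta m+C_\delta\sqrt m)$. Taking $\delta$ small gives $m\le C_2$ with $C_2$ independent of $\eps$, which is the upper bound.

\textbf{Step 3: lower bound.} Let $\phi=f_\eps/C_2$, which takes values in $[0,1]$. By \eqref{eq:reverse}, $\hat\Pt_{4T}\phi=c_1f_\eps$ with $c_1=e^{-4\Tr A}/C_2$. We may enlarge $R$ so that $\mu_\eps(B_R)\ge1/2$ for all $\eps$. Then $c_1f_\eps(x')\ge2\delta$ at some $x'\in B_R$, where $\delta=c_1/(4|B_R|)$. Lemma~\ref{lem:harnack} for $\hat\Pt_t$ gives $(c_1f_\eps)^\theta\ge\delta$ on $B_R$ when $\eps\le\eps_0$.

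Finally, suppose that $\eps_n\to\eps$ in $[\eps_0,1]$. Iterating Theorem~\ref{thm:kohn} for the operators $L_{\eps_n}^*$ and using the upper bound, we see that $f_{\eps_n}$ is bounded in $C^1_{\rm loc}$. Every subsequence thus has a further subsequence that converges locally uniformly and in $L^1$. The limit is stationary for $\Pt^\eps_t$, because solutions of \eqref{eq:SDE} depend continuously on $\eps$, so it equals $f_\eps$. Hence $(\eps,x)\mapsto f_\eps(x)$ is continuous on $[\eps_0,1]\times\overline{B_R}$. Under Assumption~\ref{a:pos} its minimum there is positive.
\end{proof}

\appendix

\section{Classical estimates for noise of order one}\label{sec:app}

We use the subelliptic estimate of H\"ormander \cite{H67} and Kohn \cite{Kohn}. The formulation with a parameter can be found in \cite[Appendix B.1]{CHT}.

\begin{theorem}[Subelliptic estimate]\label{thm:kohn}
Let $\mathcal H=\sum_{j=1}^qY_j^2+Y_0+c$ on an open set $U\subset\R^n$. Assume that the real vector fields $Y_j$ and the function $c$ depend continuously in $C^\infty(U)$ on a parameter in a compact set. Assume also that $Y_0,\dots,Y_q$ and their brackets up to some fixed length span $\R^n$, at every point and for every value of the parameter. Then there is $\sigma>0$ such that, for all $s\in\R$ and all $\zeta_1,\zeta_2\in C_0^\infty(U)$ with $\zeta_2=1$ near the support of $\zeta_1$,
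\[
\|\zeta_1v\|_{H^{s+\sigma}}\le C\big(\|\zeta_2\mathcal Hv\|_{H^s}+\|\zeta_2v\|_{H^s}\big),\qquad v\in C^\infty(U),
\]
with $C$ independent of $v$ and of the parameter.
\end{theorem}

This theorem gives no uniform information as the noise tends to zero, since the spanning hypothesis fails in the limit. We apply it only with the noise level bounded below.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\mathcal H$ be $\cL_\nu-\partial_t$ or $\cL^*_\nu-\partial_t$, and put $\omega=1-\chi$. Then $\mathcal H$ has the form in Theorem~\ref{thm:kohn}. The squared fields are $\sqrt\nu Z_j$ and $\sqrt\nu\,\omega\partial_i$, and
\[
Y_0=-\partial_t+(\nu\omega\grad\omega\mp\chi b_\eps)\cdot\grad .
\]
We take $(\eps,\eps^\alpha,\nu)$ as the parameter, in the compact set $[0,1]^2\times[\nu_0,1]$. As noted in Section~\ref{sec:torus}, Assumption~\ref{a:span} implies that brackets of bounded length span the spatial directions throughout this set, and $Y_0$ supplies the time direction.

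Let $\mathcal Hv=0$, and let $\zeta\in C_0^\infty((0,3))$ be a function of time. Then $\mathcal H(\zeta v)=-\zeta'v$, so Theorem~\ref{thm:kohn} and a fixed partition of unity on $[0,3]\times\T$ give
\[
\|\zeta v\|_{H^{s+\sigma}}\le C_s\big(\|\zeta'v\|_{H^s}+\|\zeta v\|_{H^s}\big),
\]
with norms on $\R\times\T$ and $C_s$ independent of $\zeta$. Fix $m>(d+3)/2$, so that $H^m\subset C^1$ and $L^1\subset H^{-m}$. Applying the last inequality $k=\lceil2m/\sigma\rceil$ times, we get
\[
\|\zeta v\|_{C^1}\le C\sum_{j=0}^k\|\zeta^{(j)}v\|_{L^1}.
\]
Now take $\zeta=\zeta_0(\cdot/t)$, where $\zeta_0\in C_0^\infty((1/2,3/2))$ equals $1$ near $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Build the torus of Section~\ref{sec:torus} with $\rho=\rho(1,1/8)$, and restrict $\phi$ to its fundamental domain. By \eqref{eq:exit}, $|\Pt_1\phi-e^{\cL_\eps}\phi|\le1/8$ on $B_1$. By Lemma~\ref{lem:smooth} with $\nu_0=\eps_0$, the function $e^{\cL_\eps}\phi$ is Lipschitz with a constant $C(\eps_0)$. So there is $r_0\in(0,1)$ such that $\osc_{B_{r_0}}\Pt_1\phi\le1/2$ for all $\eps\in[\eps_0,1]$ and $0\le\phi\le1$.

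Solutions of $\dot\xi=-b_\eps(\xi)$ that start in $B_R$ satisfy $|\xi_t|\le Re^{-a\eps_0t}$, so they lie in $B_{r_0/2}$ at a common time $t_0$. The fields $b_\eps$ are uniformly Lipschitz on $B_{R+1}$. By Gr\"onwall's inequality there is $c>0$ such that, on the event $\{\sup_{t\le t_0}|W_t|\le c\}$, every solution of \eqref{eq:SDE} that starts in $B_R$ lies in $B_{r_0}$ at time $t_0$. This event has a probability $q>0$ that does not depend on $\eps$. Driving the solutions $x_t,x_t'$ from $x,x'\in B_R$ with the same noise, we conclude that
\[
|\Pt_{t_0+1}\phi(x)-\Pt_{t_0+1}\phi(x')|\le\mathbf E\,|\Pt_1\phi(x_{t_0})-\Pt_1\phi(x'_{t_0})|\le1-q/2 .\qedhere
\]
\end{proof}

\end{document}
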